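# A closed formula for the canonical K-theory basis of a symplectic toric manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pabiniak and Sabatini proved that the equivariant K-theory of a symplectic toric manifold has a unique basis of Kirwan classes with prescribed local indices. In general their classes are constructed by a recursion. We write the classes down as multilinear polynomials in the line bundles of the facets. The local index of such a polynomial is computed by substituting 0's and 1's. This gives a short proof of the theorem, with no recursive construction and no index-increasing hypothesis. The same argument proves the theorem in integral equivariant cohomology.

## 1. The theorem

### Setting

Let $(M^{2n},\omega,T,\psi)$ be a compact connected symplectic toric manifold. Let $R=R(T)$, and write $e^w\in R$ for the character of weight $w$. We use the standard dictionary between $M$ and the simple polytope $P=\psi(M)$ [D], and identify fixed points with vertices. Fix a generic component $\mu$ of $\psi$, that is, one taking distinct values at the vertices. Order the vertices by $\mu$.

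Let $S_q$ be the set of the $n$ facets containing the vertex $q$. For each $i\in S_q$, exactly one edge at $q$ does not lie in the facet $i$. Let $w_{q,i}$ be the weight of $T_qM$ along this edge, and put $x_{q,i}=e^{w_{q,i}}$. These weights form a basis of the weight lattice, so $R$ is the Laurent polynomial ring over $\mathbb Z$ in the $x_{q,i}$, $i\in S_q$.

Let $D_q\subseteq S_q$ consist of those $i$ whose edge descends from $q$. The negative space $N_q^-$ of the Morse function $\mu$ at $q$ has complex dimension $\lambda_q=|D_q|$ and Euler class
$$e_q=\prod_{i\in D_q}(1-x_{q,i})\neq0 .$$

The *flow-up* $F_p$ is the face spanned by the ascending edges at $p$. We use the same symbol for its preimage in $M$. This face is the intersection of the facets in $D_p$, and $p$ is its lowest vertex. Thus, for vertices $p$ and $q$,
$$q\in F_p\iff D_p\subseteq S_q,\qquad\qquad q\in F_p\ \Longrightarrow\ q\ge p. \tag{1}$$

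Write $\alpha(q)\in R$ for the restriction of $\alpha\in K_T(M)$ to $q$. A *Kirwan class at $p$* is a class $\alpha$ with $\alpha(p)=e_p$ and $\alpha(q)=0$ for all $q<p$.

Each facet $i$ has a standard equivariant line bundle $L_i$. To construct it, pull back the normal bundle of the codimension-two submanifold $M_i=\psi^{-1}(i)$ to an invariant tubular neighbourhood. The tautological section trivializes this bundle equivariantly off $M_i$, so it extends by the trivial bundle over $M\setminus M_i$. The class $z_i=[L_i]$ satisfies
$$z_i(q)=\begin{cases}x_{q,i},& i\in S_q,\\ 1,& i\notin S_q.\end{cases} \tag{2}$$

### The local index

Fix a vertex $q$ and put $k=\lambda_q$. List the characters $x_{q,i}$ as $x_1,\dots,x_n$, with those from $D_q$ first, and put $x_0=1$. For $\alpha\in K_T(M)$, write $\alpha(q)=f(x_1,\dots,x_n)$ and set
$$g(t)=f(tx_1,\dots,tx_k,x_{k+1},\dots,x_n)\in R[t^{\pm1}].$$
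The *local index* of $\alpha$ at $q$ is
$$\operatorname{Ind}_q(\alpha)=\sum_{j=0}^k\frac{g(1/x_j)}{\prod_{0\le l\le k,\ l\ne j}(1-x_l/x_j)}. \tag{3}$$
It is additive in $\alpha$, but in general not $R$-linear.

This is the definition of [PS, §2.4], written out. There one introduces an auxiliary weight $w_0$, corresponding to $x_0=e^{-w_0}$, and a cut space $\mathbb{CP}^k$ whose $j$-th fixed point has tangent characters $x_l/x_j$, $l\neq j$. One takes the index of the class whose value at that point is $g(1/x_j)$, and then sets $w_0=0$. The Atiyah–Segal formula for this index is (3).

### Statement

For vertices $r$ and $p$, define
$$\boxed{\ \theta_r=\prod_{i\in D_r}(1-z_i)\prod_{i\notin S_r}z_i,\qquad \tau_p=\sum_{r\in F_p}\theta_r.\ } \tag{4}$$
The second product runs over all facets not containing $r$. The sum runs over the vertices of $F_p$.

**Theorem 1.** *For each fixed point $p$, the class $\tau_p$ is a Kirwan class at $p$, and*
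$$\operatorname{Ind}_q(\tau_p)=\begin{cases}1,& q\in F_p,\\ 0,& q\notin F_p.\end{cases}$$
*It is the only element of $K_T(M)$ with these local indices. The classes $\tau_p$ form a basis of $K_T(M)$ over $R$.*

### Previous results and what is new

Guillemin and Kogan [GK] introduced local indices for Hamiltonian torus actions with isolated fixed points. They proved that there is a unique basis with local indices $\delta_{pq}$. They also related local indices to Lagrange interpolation. For GKM spaces, they expressed the fixed-point values of their classes as sums over ascending paths.

Theorem 1 without formula (4) is the main theorem of Pabiniak and Sabatini [PS, Theorem 1.1], who call the $\tau_p$ *i-canonical classes*. They give an explicit formula when $\mu$ is index increasing, and a recursion otherwise.

These are the only earlier proofs I know. Both have three parts.

1. **Produce some Kirwan classes.** In [GK] this is done by splitting the long exact sequences of the Morse filtration and lifting Thom classes through all higher critical levels. In [PS] it is done by checking the edge congruences in the Knutson–Rosu description of $K_T(M)$.
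2. **Correct their local indices** recursively, one fixed point at a time.
3. **Deduce uniqueness and the basis property** from leading terms.

The new contribution is the closed formula (4), valid for every generic $\mu$, together with its verification by substitution. This replaces parts 1 and 2. Existence then uses only (1), (2) and one-variable interpolation. It needs no theorem on the structure of $K_T(M)$ and no induction. Part 3 is the classical argument, as in [GK, §2], and we prove it in full from the Thom isomorphism.

Two familiar ideas lie behind (4). Property (1) is the usual shelling of a polytopal fan [F, §5.2]. The class $\theta_r$ is a toric analogue of the ideal sheaf of the boundary of a Schubert variety; see [GrK].

## 2. Proof of Theorem 1

### Step 1. The local index is a substitution

Suppose that $g(t)$ is a polynomial in $t$ of degree at most $k$. Lagrange interpolation at the $k+1$ distinct points $1/x_0,\dots,1/x_k$, over the fraction field of $R$, gives
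$$g(t)=\sum_{j=0}^k g(1/x_j)\prod_{l\neq j}\frac{1-tx_l}{1-x_l/x_j}.$$
Setting $t=0$ shows that $\operatorname{Ind}_q(\alpha)=g(0)$.

By (2), this applies whenever $\alpha$ is an integer polynomial in the $z_i$ of degree at most one in each variable. For such $\alpha$, the index $\operatorname{Ind}_q(\alpha)$ is therefore obtained by substituting
$$z_i\mapsto\begin{cases}0,& i\in D_q,\\ x_{q,i},& i\in S_q\setminus D_q,\\ 1,& i\notin S_q.\end{cases} \tag{5}$$

### Step 2. Existence

Apply (5) to $\theta_r$, and use (1).

- The factor $\prod_{i\in D_r}(1-z_i)$ becomes $0$ unless $D_r\subseteq S_q$, which forces $q\ge r$.
- The factor $\prod_{i\notin S_r}z_i$ becomes $0$ unless $D_q\subseteq S_r$, which forces $r\ge q$.
- If $q=r$, both factors become $1$.

Hence $\operatorname{Ind}_q(\theta_r)=\delta_{qr}$. Summing over $r\in F_p$ gives the stated local indices of $\tau_p$.

By (1) and (2), we have $\theta_r(r)=e_r$ and $\theta_r(q)=0$ for $q<r$. Since $p$ is the lowest vertex of $F_p$, the class $\tau_p$ is a Kirwan class at $p$.

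### Step 3. Uniqueness and the basis property

**Claim.** *If $0\neq\alpha\in K_T(M)$, there is a vertex $q$ such that $\alpha(r)=0$ for all $r<q$ and $\alpha(q)=c\,e_q$ with $0\ne c\in R$.*

We call $q$ the *leading vertex* of $\alpha$.

To prove the claim, filter $M$ by regular sublevel sets $\emptyset=X_0\subset X_1\subset\dots\subset X_N=M$ of $\mu$, adding one fixed point at each step. Take the least $m$ with $\alpha|_{X_m}\neq0$, and let $q$ be the fixed point added at that step. Then $\alpha$ vanishes on $X_{m-1}$, and in particular at every $r<q$. By the exact sequence of the pair, $\alpha|_{X_m}$ comes from a nonzero element of $K_T(X_m,X_{m-1})$.

Up to equivariant homotopy, $X_m$ is obtained from $X_{m-1}$ by attaching the unit disc of $N_q^-$, centred at $q$ [W, §4]. By the Thom isomorphism [S, §3], $K_T(X_m,X_{m-1})$ is free over $R$ on one generator, which restricts to $e_q$ at $q$. This proves the claim.

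*Uniqueness.* Let $\alpha\neq0$, with $q$ and $c$ as in the claim. Then $g(t)$ is divisible by $\prod_{l=1}^k(1-tx_l)$, so the terms $j\geq1$ of (3) vanish. The term $j=0$ gives
$$\operatorname{Ind}_q(\alpha)=\alpha(q)/e_q=c\ne0.$$
By additivity, two classes with the same local indices are equal.

*Basis.* With the same notation, $\alpha-c\tau_q$ vanishes at all vertices up to and including $q$. So it is zero or has a higher leading vertex. There are finitely many vertices, so the $\tau_p$ span $K_T(M)$. The matrix $(\tau_p(q))$ is triangular with nonzero diagonal entries $e_p$, and $R$ is a domain, so the $\tau_p$ are linearly independent. ∎

## 3. Equivariant cohomology

The same argument proves the second theorem of Pabiniak and Sabatini [PS, Theorem 1.2], including their identification of the classes.

Put $u_i=c_1^T(L_i)\in H^2_T(M;\mathbb Z)$. Then $u_i(q)=w_{q,i}$ for $i\in S_q$, and $u_i(q)=0$ otherwise. The Euler class of $N_q^-$ is now $\Lambda_q=\prod_{i\in D_q}w_{q,i}$. A Kirwan class at $p$ has degree $2\lambda_p$, restricts to $\Lambda_p$ at $p$, and vanishes at all lower vertices.

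List the weights at $q$ as $w_1,\dots,w_n$, with the $k=\lambda_q$ weights from $D_q$ first, and put $w_0=0$. If $\alpha(q)=f(w_1,\dots,w_n)$, set
$$g(t)=f(w_1+t,\dots,w_k+t,w_{k+1},\dots,w_n).$$
The local index of [PS, §4] is the integral over the same cut space, namely
$$\operatorname{Ind}_q(\alpha)=\sum_{j=0}^k\frac{g(-w_j)}{\prod_{0\le l\le k,\ l\ne j}(w_l-w_j)}. \tag{6}$$

Let
$$\zeta_p=\prod_{i\in D_p}u_i.$$
This is the equivariant Poincaré dual of $F_p$, because $F_p$ is the transverse intersection of the $M_i$ with $i\in D_p$.

**Theorem 2.** *The class $\zeta_p$ is a Kirwan class at $p$. It is the only element of $H_T^*(M;\mathbb Z)$ whose local index at each $q$ is $\delta_{pq}$. The classes $\zeta_p$ form a basis over $H_T^*(\mathrm{pt};\mathbb Z)$.*

*Proof.* We have $\zeta_p(p)=\Lambda_p$. If $q\notin F_p$, then $\zeta_p(q)=0$ by (1), and hence $\operatorname{Ind}_q(\zeta_p)=0$. In particular, $\zeta_p$ is a Kirwan class.

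If $\deg g\le k$, Lagrange interpolation at $-w_0,\dots,-w_k$ shows that (6) is the coefficient of $t^k$ in $g$. For $\alpha=\zeta_p$ and $q\in F_p$,
$$g(t)=\prod_{i\in D_p\cap D_q}(w_{q,i}+t)\prod_{i\in D_p\setminus D_q}w_{q,i}.$$
The coefficient of $t^k$ vanishes unless $D_q\subseteq D_p$. In that case $D_q\subseteq S_p$, so $p\in F_q$, and therefore $p=q$ by (1). For $p=q$ the coefficient is $1$.

Step 3 now applies with the cohomological Thom isomorphism and with $\Lambda_q$ in place of $e_q$. Indeed, if $\alpha(q)=c\Lambda_q$, then the terms $j\ge1$ of (6) vanish and the term $j=0$ equals $c$. ∎

## 4. Consequences of the formula

Nothing in this section is needed for Theorems 1 and 2.

### Values at the fixed points

Restricting (4) to a vertex gives a formula without denominators:
$$\tau_p(q)=\sum_{r:\ r\in F_p,\ q\in F_r}\ \prod_{i\in D_r}(1-x_{q,i})\prod_{i\in S_q\setminus S_r}x_{q,i}.$$
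Thus $\tau_p(q)$ has degree at most one in each tangent character at $q$. Its coefficients depend only on the face lattice of $P$ and the orientation of its edges.

**Example.** Take the Hirzebruch trapezoid with vertices
$$p_0=(0,0),\quad p_1=(1,1),\quad p_2=(1,2),\quad p_3=(0,3),$$
and let $\mu$ be the second coordinate. Call the facets $a=p_0p_1$, $b=p_1p_2$, $c=p_2p_3$ and $d=p_3p_0$. Then $F_{p_1}=b$, and
$$\tau_{p_1}=(1-z_b)z_cz_d+(1-z_c)z_az_d .$$
Put $X=e^{(1,0)}$ and $Y=e^{(0,1)}$. In the sign convention of [PS], the weights at a vertex point towards it. The values of $\tau_{p_1}$ at $p_0,\dots,p_3$ are
$$0,\qquad 1-XY,\qquad 1-X,\qquad (1-Y)Y/X .$$
The last value is nonzero although $p_3\notin F_{p_1}$. So $\tau_{p_1}$ is not the Poincaré dual of its flow-up.

### The index-increasing case

The function $\mu$ is *index increasing* if $\lambda_p<\lambda_q$ whenever an edge ascends from $p$ to $q$. The K-theoretic Poincaré dual of $F_p$ is
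$$\eta_p=\prod_{i\in D_p}(1-z_i).$$
Pabiniak and Sabatini show that $\tau_p=\eta_p$ when $\mu$ is index increasing [PS, §3.1]. Rule (5) recovers this and gives the converse.

**Proposition 3.** *The following are equivalent.*

*(a) $\mu$ is index increasing.*

*(b) $D_p\subseteq D_q$ whenever $q\in F_p$.*

*(c) $\tau_p=\eta_p$ for every $p$.*

Conditions (a) and (b) are combinatorial, and I claim no novelty for their equivalence. Related stratification conditions are studied in [GL, MMW].

*Proof.* (b)⇔(c). By (5), $\operatorname{Ind}_q(\eta_p)=0$ for $q\notin F_p$, while for $q\in F_p$,
$$\operatorname{Ind}_q(\eta_p)=\prod_{i\in D_p\setminus D_q}(1-x_{q,i}).$$
This product equals $1$ exactly when it is empty. Now apply Theorem 1.

(b)⇒(a). If an edge ascends from $p$ to $q$, then $q\in F_p$, so $D_p\subseteq D_q$. The inclusion is strict because $F_p\ne F_q$.

(a)⇒(b). Every vertex of a face lies on an ascending edge path from the bottom of that face to its top. So by (a), on the vertices of any face, $\lambda$ has a strict minimum at the bottom and a strict maximum at the top.

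Let $q\in F_p$ and $d=|D_q\setminus D_p|$. Exactly $d$ descending edges at $q$ lie in $F_p$. They span a $d$-dimensional face $G_d\subseteq F_p$ with top vertex $q$. Choose faces
$$G_d\supset G_{d-1}\supset\dots\supset G_0,$$
where $G_{j-1}$ is a facet of $G_j$ that misses the top vertex of $G_j$. The values of $\lambda$ at the successive top vertices strictly decrease. The last is at least $\lambda_p$, since $G_0\subseteq F_p$. Hence
$$|D_q\cap D_p|=\lambda_q-d\ \ge\ \lambda_p=|D_p|,$$
which is (b). ∎

When $\mu$ is index increasing, this proof also shows that $\lambda_q>\lambda_p$ for every vertex $q\neq p$ of $F_p$. So the class $\zeta_p\in H_T^{2\lambda_p}(M;\mathbb Z)$ restricts to $\Lambda_p$ at $p$ and vanishes at every $q\ne p$ with $\lambda_q\le\lambda_p$. These are the conditions defining the canonical class of Goldin and Tolman [GT]. This recovers the remaining identification in [PS, §4].

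## References

[D] T. Delzant, *Hamiltoniens périodiques et images convexes de l'application moment*, Bull. Soc. Math. France 116 (1988), 315–339.

[F] W. Fulton, *Introduction to Toric Varieties*, Annals of Mathematics Studies 131, Princeton University Press, 1993.

[GK] V. Guillemin and M. Kogan, *Morse theory on Hamiltonian G-spaces and equivariant K-theory*, J. Differential Geom. 66 (2004); arXiv:math/0309312.

[GL] T. Gonzales and C. Lowen, *Structural properties of Białynicki-Birula decompositions*, arXiv:2604.27634.

[GrK] W. Graham and S. Kumar, *On positivity in T-equivariant K-theory of flag varieties*, Int. Math. Res. Not. (2008); arXiv:0801.2776.

[GT] R. F. Goldin and S. Tolman, *Towards generalizing Schubert calculus in the symplectic category*, J. Symplectic Geom. 7 (2009); arXiv:0904.1245.

[MMW] M. Michałek, L. Monin and B. Wang, *Vertex posets, monotone path polytopes, and Chow polynomials*, arXiv:2604.27515.

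[PS] M. Pabiniak and S. Sabatini, *Canonical bases for the equivariant cohomology and K-theory rings of symplectic toric manifolds*, arXiv:1503.04730.

[S] G. Segal, *Equivariant K-theory*, Publ. Math. IHÉS 34 (1968), 129–151.

[W] A. G. Wasserman, *Equivariant differential topology*, Topology 8 (1969), 127–150.
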